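\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\dist}{dist}
\def\cP{{\mathcal P}}
\def\cE{{\mathcal E}}
\def\cD{{\mathcal D}}
\def\cR{{\mathcal R}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title{Stability in Negative Sobolev Norms for Degenerate
Complex Monge-Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the uniform distance between two solutions of the complex
Monge-Amp\`ere equation in a big class by the $n$-th root of the
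$W^{-s,p}$ distance between the right hand sides, for all $0\le s<2-2/p$.
The constant depends only on the sup norm of one solution, and the measures
need not have densities. The exponent, the range of $s$ and the dependence
on the sup norm are all optimal. For $L^p$ densities we deduce the optimal
stability exponent with respect to the Wasserstein distance $W_1$.
\end{abstract}

\section{Introduction and the Main Theorem}

This paper strengthens the stability theorem of Dinew and Zhang \cite{DZ}
for degenerate complex Monge-Amp\`ere equations. We show that the sharp
exponent $1/n$ persists when the right hand sides are only weakly close, and
that one bounded solution is all the regularity needed.

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\ge2$, and let
$\theta$ be a smooth closed real $(1,1)$-form whose class is big. Both
classes are normalized to have volume $1$. Lebesgue norms and $\vol$ refer to
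$\omega^n$. For $1<p\le\infty$ the conjugate exponent is denoted by $q$.

For a $\theta$-psh function $\phi$ we write $\theta_\phi=\theta+dd^c\phi$,
and $\theta_\phi^n$ is the non-pluripolar product of \cite{BEGZ}. Let $\cE$ be
the class of $\theta$-psh functions with $\theta_\phi^n(X)=1$. Let $V$ be the
largest nonpositive $\theta$-psh function and put
$$M(\phi)=1+\osc(\phi-V).$$
The functions with $M(\phi)<\infty$ are said to have minimal singularities.
They form a subclass $\cP\subset\cE$. If $\theta\ge0$, as in \cite{DZ}, then
$V=0$ and $\cP$ consists of the bounded $\theta$-psh functions.

The theory goes back to Ko\l odziej \cite{Kol}. The results we start from
are the following.

\begin{theo}\label{known}
Let $\phi,\psi\in\cP$ solve $\theta_\phi^n=f\omega^n$,
$\theta_\psi^n=g\omega^n$, where $p>1$ and $\|f\|_p,\|g\|_p\le A$.

(1) {\rm\cite{DZ}} If $\theta\ge0$, then
$\osc(\phi-\psi)\le C(p,A,\eps)\|f-g\|_1^{1/(n+\eps)}$ for every $\eps>0$.

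(2) {\rm\cite[Theorem 1.4]{LPT}} For every big class,
$\osc(\phi-\psi)\le C(p,A)\|f-g\|_p^{1/n}$.
\end{theo}

Related estimates are in \cite{GZ,GLZ,GPT}. Recently Dang, Zhang and Zhou
\cite[Theorem 3.2]{DZZ}, extending work of Lu and Phung, obtained the bound
$C(p,A)\|f^{1/n}-g^{1/n}\|_{np}$ and Orlicz versions of it. All these results
ask each of the two measures to be regular. They also measure the
perturbation by its absolute value, so they give nothing when $f-g$ is large
but oscillates rapidly. For weak distances, Do and Vu \cite{DV} bounded a
capacity distance between $\phi$ and $\psi$ by a power of the Wasserstein
distance $W_1$. Their exponent contains the factor $2^{-n}$, like the one in
B\l ocki's inequality \cite{Bl}.

We measure the perturbation as follows. Let
$\Delta v=dd^cv\wedge\omega^{n-1}/\omega^n$ and $P_\tau=e^{\tau\Delta}$.

\begin{defi}
For a signed measure $\sigma$, $s\ge0$ and $1\le p\le\infty$, set
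$$\|\sigma\|_{-s,p}=\sup_{0<\tau\le1}\tau^{s/2}\|P_\tau\sigma\|_p .$$
\end{defi}

For $s=0$ this is the $L^p$ norm, or the total variation if $p=1$. For $s>0$
it is the norm of the Besov space $B^{-s}_{p,\infty}$, which is dominated by
the norm of $W^{-s,p}$. Moreover $\|\sigma\|_{-s,1}\le C\dist_{-s}(\sigma)$,
where $\dist_{-s}$ is the norm dual to $C^s(X)$. On differences of
probability measures $\dist_{-1}$ is comparable to $W_1$.

Here is the main theorem.

\begin{theo}\label{main}
Let $1<p\le\infty$ and $0\le s<2/q$. There is a constant
$C=C(X,\omega,\theta,s,p)$ such that for all $\phi\in\cP$ and $\psi\in\cE$,
\begin{equation}\label{maineq}
\osc(\phi-\psi)\le C\,M(\phi)^{1-\frac1n}\,
\|\theta_\phi^n-\theta_\psi^n\|_{-s,p}^{1/n}.
\end{equation}
In particular, $\psi$ has minimal singularities whenever the right hand side
is finite.
\end{theo}

The case $s=0$ is Theorem \ref{known}(2) without any assumption on the two
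measures separately. For $L^p$ densities, interpolation covers the norms that
lie outside the range of the theorem.

\begin{coro}\label{weak}
Let $\phi,\psi$ be as in Theorem \ref{known}, with $1<p\le\infty$. Let
$1\le r<\infty$ and $s\ge2-2/r$. If $\|f-g\|_{-s,r}\le D\le1/2$ with $D>0$, then
$$\osc(\phi-\psi)\le C\,D^{\gamma}\log^3(1/D),\qquad
\gamma=\frac1n\cdot\frac{2}{2+q(s-2+2/r)},$$
where $C$ depends on $X,\omega,\theta,p,A,s,r$.
\end{coro}

For $s=0$, $r=1$ this contains Theorem \ref{known}(1). For the Wasserstein
distance $W_1$ the exponent is
$$\gamma=\frac{2}{n(q+2)}.$$
The version of Theorem \ref{known}(1) for singular measures dominated by
capacity, also due to \cite{DZ}, is recovered in Remark \ref{singular}.

\begin{rema}
These statements are sharp; see Section \ref{sharp}. For every semi-positive
$\theta$, the exponents $1/n$ and $\gamma$ cannot be increased, and for
$s\ge2/q$ the norm $\|\cdot\|_{-s,p}$ gives no uniform stability at all. The
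power of $M(\phi)$ in (\ref{maineq}) cannot be lowered on $(\mathbb P^1)^n$.
We do not determine the best logarithmic factor in Corollary \ref{weak}.
\end{rema}

\begin{rema}
The existence of regular solutions for measures in negative Sobolev and Besov
spaces was studied by Dinh and Nguyen \cite{DN}. For instance, in a K\"ahler
class they obtain H\"older continuous potentials for measures in
$B^{-s}_{\infty,\infty}$, $s<2$. Theorem \ref{main} concerns the dependence
on the measure, and only the difference of the measures has to lie in such a
space.
\end{rema}

The proof tests $\theta_\psi^n-\theta_\phi^n$ against cut-off functions of
$u=\phi-\psi$. Such an integral controls both the capacity of a level set of
$u$ and the Laplacian mass of $\phi+\psi$ on it (Section \ref{energy}). These
two quantities in turn control a Sobolev norm of the next cut-off function
(Section \ref{adjust}). An iteration over the levels finishes the argument
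(Section \ref{proofs}).

\section{Energy Estimates for Two Solutions}\label{energy}

\subsection{Tools from Pluripotential Theory}

Constants $C,c>0$ depend on $X,\omega,\theta$ and on the indicated parameters.
By Demailly's regularization theorem there is a $\theta$-psh function
$\chi\le0$ with analytic singularities such that $\theta_\chi\ge c\,\omega$.
Functions in $\cP$ are locally bounded on the Zariski open set
$U=\{\chi>-\infty\}$. Level sets, oscillations and integrals are taken in $U$.
Put
$$\cR=\{\rho\in\cP: V-1\le\rho\le V\},\qquad
\Cp(E)=\sup_{\rho\in\cR}\theta_\rho^n(E),\qquad \lambda=\theta_V^n.$$
The letter $T$ denotes a product of $n-1$ currents $\theta_{\rho_j}$ with
$\rho_j\in\cP$. Let $\cD$ be the space of bounded functions on $U$ that are
differences of quasi-psh functions on $X$, locally bounded on $U$. It is
stable under products and under composition with smooth functions, and the
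Leibniz and chain rules hold. We use the following known facts.

\medskip
(a) Every probability measure vanishing on pluripolar sets equals
$\theta_\rho^n$ for some $\rho\in\cE$. If it has a density with $L^p$ norm at
most $A$, $p>1$, then $M(\rho)\le C(p,A)$
\cite[Theorems A and 4.1]{BEGZ}.

(b) Non-pluripolar products are local in the plurifine topology. If
$\theta_\rho^n\ge h\,\theta_\beta^n$ with $h\ge0$, then
$\theta_\rho\wedge\theta_\beta^{n-1}\ge h^{1/n}\theta_\beta^n$
\cite{Din}, \cite[Proposition 1.11]{BEGZ}.

(c) For $v,w\in\cD$ we have
$\int w\,dd^cv\wedge T=-\int dw\wedge d^cv\wedge T$
\cite[Theorem 1.14]{BEGZ}. Hence all products of $n$ currents
$\theta_{\rho_j}$, $\rho_j\in\cP$, have mass $1$. Taking for $w$ increasing
functions of $v=\beta-\rho$ gives the comparison principle
$$\int_{\{\rho<\beta\}}\theta_\beta\wedge T\le
\int_{\{\rho<\beta\}}\theta_\rho\wedge T,\qquad \rho,\beta\in\cP.$$

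(d) $\lambda\le C\omega^n$ \cite[Theorem 2.6]{DDL}. If $\rho$ is $\theta$-psh
and $\sup\rho=0$, then $\vol(\rho<-t)\le Ce^{-ct}$ by the uniform Skoda
theorem. For Borel sets,
$\vol(E)\le C\exp(-c\,\Cp(E)^{-1/n})$
\cite[Lemma 4.2 and proof of Proposition 4.3]{BEGZ}.

\medskip
Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,0]$
and $\zeta=1$ on $[1,\infty)$. A number $t$ is a $\mu$-median of $w$ if
$\mu(w>t)\le1/2$ and $\mu(w<t)\le1/2$.

\subsection{Hardy and Poincar\'e Inequalities}

The first lemma is a standard weighted integration by parts, of
Donnelly--Fefferman type.

\begin{lemm}\label{hardy}
Let $\rho,\beta\in\cP$ with $\osc(\rho-\beta)\le A$, and let $w\in\cD$,
$\eps>0$. Then
$$\int w^2\,\theta_\rho\wedge T\le e^{\eps}\Big(\int w^2\,\theta_\beta\wedge T
+\frac A\eps\int dw\wedge d^cw\wedge T\Big).$$
\end{lemm}

\begin{proof}
Let $g=\frac\eps A(\rho-\beta)+{\rm const}$, with $0\le g\le\eps$. By (c) and
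the Cauchy--Schwarz inequality,
$$\int w^2e^g\,dd^cg\wedge T
=-\int e^g(2w\,dw+w^2dg)\wedge d^cg\wedge T
\le\int e^g\,dw\wedge d^cw\wedge T.$$
Now use $dd^cg=\frac\eps A(\theta_\rho-\theta_\beta)$ and $1\le e^g\le e^\eps$.
\end{proof}

Ko\l odziej's argument \cite{Kol} uses a bounded potential whose measure is
larger than the given one, by a fixed factor, on a set of mass at most $1/2$.
This is where regularity of the measure enters. Without regularity we can
still do it on most of the set. The scaling in the proof is the one behind
Ding's inequality for the $J$-functional.

\begin{lemm}\label{double}
Let $\beta\in\cP$, $\mu=\theta_\beta^n$ and $0<\eps<1$. Let $E$ be a Borel set
with $m=\mu(E)\le1/2$. There are $\rho\in\cP$ and a Borel set $G$ such that
$$\osc(\rho-\beta)\le C_\eps M(\beta),\qquad \mu(G)\le4n\eps m,\qquad
\theta_\rho^n\ge2\cdot\one_{E\setminus G}\,\mu .$$
\end{lemm}

\begin{proof}
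Write $M=M(\beta)$ and normalize so that $V-M\le\beta\le V$. By (a) there is
$\varrho\in\cE$ with
$$\theta_\varrho^n=2\cdot\one_E\,\mu+(1-2m)\lambda,\qquad\sup\varrho=0.$$
Put $G_t=\{\varrho<V-t\}$ and $L=1+2/\eps$. By (d) there is $t_1=t_1(\eps)>0$
with $L\lambda(G_{t_1})\le1$. By (a) and (d) there is $\rho_1\in\cP$ with
$\theta_{\rho_1}^n\ge L\one_{G_{t_1}}\lambda$ and
$V-C_\eps\le\rho_1\le V$. Set
$$K_0=t_1+C_\eps,\quad K=K_0+M/\eps,\quad \rho=\max(\varrho,V-K-1),\quad G=G_K.$$
The first and the third assertions are clear, since $\theta_\rho^n$ and
$\theta_\varrho^n$ agree outside $G$ by locality. Both are probability
measures, so they also give the same mass to any set containing $G$.

The set $G'=\{\rho<\rho_1-t_1\}$ satisfies $G_{K_0}\subset G'\subset G_{t_1}$.
The comparison principle gives
$$L\lambda(G')\le\theta_{\rho_1}^n(G')\le\theta_\rho^n(G')\le2m+\lambda(G').$$
Hence $\lambda(G_{K_0})\le\eps m$ and $\theta_\rho^n(G_{K_0})\le3m$.

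Now let $\rho_2=\eps\rho+(1-\eps)V$. Then
$G\subset\{\rho_2<\beta-\eps K_0\}\subset G_{K_0}$, so
$\mu(G)\le\theta_{\rho_2}^n(G_{K_0})$ by the comparison principle. Since
$G_{K_0}=\{\rho<V-K_0\}$, the same principle shows that each
$\theta_\rho^j\wedge\theta_V^{n-j}$ gives this set mass at most
$\theta_\rho^n(G_{K_0})$. Expanding $\theta_{\rho_2}^n$ we obtain
$$\mu(G)\le\lambda(G_{K_0})+\big(1-(1-\eps)^n\big)\theta_\rho^n(G_{K_0})
\le\eps m+3n\eps m.\qedhere$$
\end{proof}

Poincar\'e inequalities for K\"ahler metrics are known under an entropy bound
on the volume form \cite{GPSS}. We need one that involves only the size of
the potential.

\begin{prop}\label{poincare}
Let $\beta\in\cP$, and let $t$ be a $\theta_\beta^n$-median of $w\in\cD$. Then
$$\int(w-t)^2\,\theta_\beta^n\le
CM(\beta)\int dw\wedge d^cw\wedge\theta_\beta^{n-1}.$$
\end{prop}

\begin{proof}
Write $\mu=\theta_\beta^n$, $M=M(\beta)$ and
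$I(v)=\int dv\wedge d^cv\wedge\theta_\beta^{n-1}$. Let $v\in\cD$ satisfy
$0\le v\le1$ and $\mu(v>0)\le1/2$. Apply Lemma \ref{double} to $E=\{v>0\}$.
By (b), and by Lemma \ref{hardy} with parameter $\frac{\log2}{2n}$,
$$2^{\frac1n}\Big(\int v^2d\mu-4n\eps\mu(E)\Big)
\le\int v^2\,\theta_\rho\wedge\theta_\beta^{n-1}
\le2^{\frac1{2n}}\int v^2d\mu+C_\eps M I(v).$$
Choosing $\eps=\eps(n)$ small, we get
$$\int v^2d\mu\le\tfrac18\,\mu(v>0)+CMI(v).$$

We conclude by Maz'ya's truncation method. Assume $t=0$. For $k\in\mathbb Z$
take $v=\zeta(2^{-k}w-1)$ and put $m_k=\mu(w>2^k)$. This yields
$$m_{k+1}\le\tfrac18m_k+CM4^{-k}\int_{\{2^k<w<2^{k+1}\}}
dw\wedge d^cw\wedge\theta_\beta^{n-1}.$$
The sum $S=\sum4^km_k$ is finite because $w$ is bounded. Multiplying by $4^k$
and summing gives $S/4\le S/8+CMI(w)$. Thus
$\int w_+^2d\mu\le4S\le CMI(w)$. The same applies to $-w$.
\end{proof}

\subsection{Level Sets of the Difference}

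From here to the end of Proposition \ref{iteration} we consider
$\phi,\psi\in\cP$, and write
$$u=\phi-\psi,\quad H=\osc u,\quad \sigma=\theta_\psi^n-\theta_\phi^n,\quad
\beta=\frac{\phi+\psi}2,\quad N=\max\{M(\phi),M(\psi)\}.$$
We assume $H>0$. Note that $H\le2N$ and $M(\beta)\le N$. Let $t_0$ be a
$\theta_\beta^n$-median of $u$, and define the nonincreasing function
$$\ell(t)=\sup_{\rho\in\cR}\int_{\{u>t\}}\theta_\beta\wedge\theta_\rho^{n-1}\le1.$$
For $\inf u\le a<b\le\sup u$ put
$$w_{a,b}=\zeta\Big(\frac{n(u-a)}{b-a}\Big),\qquad J(a,b)=\int w_{a,b}\,d\sigma.$$

As in \cite{Bl}, we replace the factors $\theta_\beta$ by $\theta_\rho$ one at
a time. Nested cut-off functions keep every step linear in $J$.

\begin{prop}\label{chain}
If $t_0\le a<b\le\sup u$, then
\begin{align}
\ell(b)&\le CN^{n-1}(b-a)^{1-n}J(a,b),\label{ell}\\
\min\{\Cp(u\ge b),\Cp(u\le a)\}&\le CN^{n-1}(b-a)^{-n}J(a,b).\label{cap}
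\end{align}
\end{prop}

\begin{proof}
Let $h=(b-a)/n$, $J=J(a,b)$ and $\rho\in\cR$. For $0\le k\le n-1$ set
$$w_k=\zeta\Big(\frac{u-a}h-k\Big),\qquad
T_k=\theta_\rho^k\wedge\theta_\beta^{n-1-k},$$
$$e_k=\int dw_k\wedge d^cw_k\wedge T_k,\qquad
m_k=\int w_k^2\,\theta_\rho\wedge T_k .$$
Each $w_k$ vanishes on $\{u\le a\}$ and equals $1$ on $\{u\ge b\}$. Also
$w_k\le w_{k-1}^2$, and for every $T$,
$$dw_k\wedge d^cw_k\wedge T\le\frac Ch\,dw_k\wedge d^cu\wedge T.$$

We have $\sigma=-dd^cu\wedge S$ with
$S=\sum_j\theta_\phi^j\wedge\theta_\psi^{n-1-j}\ge\theta_\beta^{n-1}$. So
$J=\int dw_0\wedge d^cu\wedge S$ and $e_0\le CJ/h$. Since $a\ge t_0$, zero is a
$\theta_\beta^n$-median of $w_0$. Lemma \ref{hardy} and Proposition
\ref{poincare} therefore give $m_0\le CNe_0\le C(N/h)J$.

For $k\ge1$ we have $\int w_k\,\theta_\beta\wedge T_k\le m_{k-1}$. Integrating
by parts and using $\theta_\psi\le2\theta_\beta$,
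$$e_k\le\frac Ch\int w_k(\theta_\psi-\theta_\phi)\wedge T_k\le\frac Ch\,m_{k-1}.$$
By Lemma \ref{hardy}, $m_k\le C(m_{k-1}+Ne_k)\le C(N/h)m_{k-1}$. It follows that
$$m_{n-2}\le C(N/h)^{n-1}J,\qquad e_{n-1}\le CN^{n-1}h^{-n}J.$$
The first inequality gives (\ref{ell}).

For (\ref{cap}) take $\rho=(\rho_1+\rho_2)/2$ with $\rho_1,\rho_2\in\cR$.
Since $M(\rho)\le2$, Proposition \ref{poincare} gives
$\int(w_{n-1}-t)^2\theta_\rho^n\le Ce_{n-1}$ for some number $t$. One of $|t|$,
$|1-t|$ is at least $1/2$, and $\theta_\rho^n\ge2^{-n}\theta_{\rho_i}^n$. Hence
$$\min\{\theta_{\rho_1}^n(u\ge b),\ \theta_{\rho_2}^n(u\le a)\}\le Ce_{n-1}.$$
Now take the supremum over $\rho_1$ and $\rho_2$.
\end{proof}

\section{Adjustment to Weak Norms}\label{adjust}

We next bound $J(a,b)$ from above. The kernel $k_\tau$ of $P_\tau$ satisfies
the classical estimates
\begin{equation}\label{gauss}
|\nabla^jk_\tau(x,y)|\le C_j\tau^{-n-j/2}e^{-c\,d(x,y)^2/\tau},\qquad0<\tau\le2.
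\end{equation}
In particular $\tau\Delta P_\tau$ is bounded on $L^1$ and on $L^\infty$,
uniformly in $\tau\le1$. We write $L_\tau=\log(e/\tau)$.

\subsection{The Laplacian of a Truncation}

When $\theta$ is K\"ahler, $\ell(t)$ directly bounds the mass of
$\Delta(u-t)_+$. In a degenerate class we cut away a neighbourhood of
$X\setminus U$, at the cost of a logarithm.

\begin{lemm}\label{laplace}
For $t\ge\inf u$ and $0<\tau\le1$, the function $v=(u-t)_+$ satisfies
$$\|\Delta P_\tau v\|_1\le CL_\tau^{n-1}\big(\ell(t)+H\big).$$
\end{lemm}

\begin{proof}
By (d) we can choose $K=CL_\tau\ge1$ with $\vol(\chi<-K)\le C\tau$. Put
$\chi_K=\max(\chi,-K)$ and
$$A_1=\phi+H\chi,\qquad A_2=\psi+t+H\chi_K,\qquad
\tilde v=\max(A_1,A_2)-A_2 .$$
Then $0\le\tilde v\le v\le H$, and $\tilde v=v$ on $\{\chi\ge-K\}$. Thus
$\|v-\tilde v\|_1\le CH\tau$. Moreover $\tilde v$ vanishes outside
$E=\{u>t\}\cap\{\chi>-K-1\}$, which is relatively compact in $U$.

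Choose $B>0$ with $\theta\le B\omega$. Both $A_i$ are $\eta$-psh for
$\eta=\theta+HB\omega$. Locality, applied to $\max(A_1,A_2+\eps)$ with
$\eps\downarrow0$, gives the usual inequality
$$\eta_{\max(A_1,A_2)}\wedge\omega^{n-1}\ge
\one_{\{A_2\ge A_1\}}\,\eta_{A_2}\wedge\omega^{n-1}.$$
Therefore
$$dd^c\tilde v\wedge\omega^{n-1}\ge
-\one_E\big(\theta_\psi+H(B\omega+dd^c\chi_K)\big)\wedge\omega^{n-1}.$$
The left hand side has integral zero, so its total variation is at most
$2\int_E\theta_\psi\wedge\omega^{n-1}+2BH$. The function
$$\rho=\max\Big(\frac{KV+\chi}{K+1},\,V-1\Big)$$
belongs to $\cR$. On the open set $\{\chi>-K-1\}$ it equals its first entry,
and there $\theta_\rho\ge c\,\omega/(K+1)$. Hence
$\int_E\theta_\psi\wedge\omega^{n-1}\le CK^{n-1}\ell(t)$. The lemma follows
from
$$\|\Delta P_\tau v\|_1\le\|\Delta\tilde v\|_{\rm TV}
+C\tau^{-1}\|v-\tilde v\|_1.\qedhere$$
\end{proof}

\subsection{Pairing with a Measure}

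For $\inf u\le a<b\le\sup u$ put
$$\Lambda(a,b)=\frac{\ell(a)+H}{b-a}\ge1,\qquad
\kappa(a,b)=\min\{\Cp(u>a),\Cp(u<b)\}\le1.$$

\begin{lemm}\label{pairing}
Let $1<p<\infty$, $s\ge0$ and $d=1/q-s/2>0$. For every signed measure $\nu$ on
$U$ with $\nu(U)=0$,
$$\Big|\int w_{a,b}\,d\nu\Big|\le
Cd^{-3n}\|\nu\|_{-s,p}\,\Lambda(a,b)^{1/q}\kappa(a,b)^2,$$
where $C$ does not depend on $s$ and $p$.
\end{lemm}

\begin{proof}
Write $\Lambda$, $\kappa$ for short, and let $h=(b-a)/n$. Since $\nu(U)=0$, we
may replace $w_{a,b}$ by $1-w_{a,b}$. One of these two functions, call it $v$,
vanishes outside a set $E$ of capacity $\kappa$. By (d),
\begin{equation}\label{vol}
\vol(E)^{d/2}\le C\exp(-cd\kappa^{-1/n})\le Cd^{-2n}\kappa^2 .
\end{equation}
Taylor's formula reads
$$w_{a,b}=h^{-2}\int_a^{a+h}\zeta''\Big(\frac{t-a}h\Big)(u-t)_+\,dt.$$
So, by Lemma \ref{laplace}, the function $Q_\tau=\tau\Delta P_\tau v$ satisfies
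$$\|Q_\tau\|_1\le C\min\{\tau L_\tau^{n-1}\Lambda,\ \vol(E)\},\qquad
\|Q_\tau\|_\infty\le C.$$
We take the geometric mean of the two $L^1$ bounds, using
$1/q=(s+d)/2+d/2$:
$$\|Q_\tau\|_q\le C\|Q_\tau\|_1^{1/q}
\le C\tau^{(s+d)/2}L_\tau^{n-1}\Lambda^{1/q}\vol(E)^{d/2}.$$

Every point of $U$ is a Lebesgue point of the locally bounded quasi-psh
functions $\phi$ and $\psi$. Hence $P_\tau v\to v$ boundedly at every point of
$U$ as $\tau\to0$. Differentiating
$\int P_{2\tau}v\,d\nu=\langle P_\tau v,P_\tau\nu\rangle$ in $\tau$ gives
$$\int v\,d\nu=\langle P_1v,P_1\nu\rangle
-2\int_0^1\langle Q_\tau,P_\tau\nu\rangle\frac{d\tau}\tau .$$
The first term is at most $\vol(E)^{1/q}\|\nu\|_{-s,p}$ in absolute value. For
the second, use $\|P_\tau\nu\|_p\le\tau^{-s/2}\|\nu\|_{-s,p}$ and
$\int_0^1\tau^{d/2-1}L_\tau^{n-1}d\tau\le Cd^{-n}$. Then apply (\ref{vol}).
\end{proof}

\section{Proof of the Stability Estimates}\label{proofs}

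The iteration has two steps. The first bounds $\ell$ by a multiple of $H$, and
the second is a De Giorgi iteration for the capacity.

\begin{prop}\label{iteration}
Let $0\le\vartheta<1$, $0<\alpha\le1$ and $\delta\ge0$. Suppose that
\begin{equation}\label{hyp}
J(a,b)\le\delta\,\Lambda(a,b)^\vartheta\kappa(a,b)^{1+\alpha}
\qquad\text{for all }\ \inf u\le a<b\le\sup u,
\end{equation}
and that the same holds with $\phi$ and $\psi$ interchanged. Then
$H^n\le C(\vartheta,\alpha)N^{n-1}\delta$.
\end{prop}

\begin{proof}
By symmetry we may assume $\sup u\ge t_0+H/2$. Put $\eta=N^{n-1}\delta/H^n$.
We derive a contradiction when $\eta\le1$ is sufficiently small.

\smallskip
{\it Step 1.} Let $y(t)=1+\ell(t)/H$. By (\ref{ell}) and (\ref{hyp}),
$$y(b)\le C\Big(\frac H{b-a}\Big)^ny(a)^\vartheta,\qquad t_0\le a<b\le\sup u .$$
For $a_k=t_0+2^{-k}H/8$ this gives $y(a_k)\le C2^{nk}y(a_{k+1})^\vartheta$.
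Since $y$ is bounded and $\vartheta<1$,
$$\log y(a_0)\le\sum_{k\ge0}\vartheta^k\log(C2^{nk})\le C.$$
Thus $\ell(t)\le CH$ for all $t\ge t_0+H/8$.

\smallskip
{\it Step 2.} Let $t_*=t_0+H/4$. By Step 1, (\ref{cap}) and (\ref{hyp}), for
$t_*-H/8\le a<b\le t_*+H/8$ we have
\begin{equation}\label{degiorgi}
\min\{\Cp(u\ge b),\Cp(u\le a)\}\le
C\eta\Big(\frac H{b-a}\Big)^{n+1}\kappa(a,b)^{1+\alpha}.
\end{equation}
One of the sets $\{u\le t_*\}$, $\{u\ge t_*\}$ has $\lambda$-measure, and hence
capacity, at least $1/2$. Let $h_k=(1-2^{-k})H/8$. In the first case put
$z_k=\Cp(u\ge t_*+h_k)$, and in the second case put $z_k=\Cp(u\le t_*-h_k)$.
In either case $z_k\le1$, and (\ref{degiorgi}) yields
$$z_{k+1}\le C_1\eta\,2^{(n+1)k}z_k^{1+\alpha}.$$
If $C_1\eta\le2^{-(n+1)/\alpha}$, then $z_k\le2^{-(n+1)k/\alpha}$ by induction.

Sets of capacity zero have volume zero. So in the first case
$u\le t_0+3H/8$ almost everywhere, hence everywhere on $U$. This contradicts
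$\sup u\ge t_0+H/2$. In the second case $u\ge t_0+H/8$ on $U$, which is
impossible because $t_0$ is a median.
\end{proof}

We now drop the assumption that $\psi$ has minimal singularities.

\begin{theo}\label{general}
Let $\phi\in\cP$, $\psi\in\cE$ and $\sigma=\theta_\psi^n-\theta_\phi^n$.
Assume one of the following:

(i) $1<p\le p_0<\infty$, $s\ge0$, $d=1/q-s/2>0$ and
$d^{-3n}\|\sigma\|_{-s,p}\le\delta$;

(ii) $0<\alpha\le1$ and $|\sigma|(E)\le\delta\,\Cp(E)^{1+\alpha}$ for all Borel
sets $E$.

\noindent Then, with $C$ depending on $p_0$ in case (i) and on $\alpha$ in case
(ii),
$$\osc(\phi-\psi)\le C\big((M(\phi)^{n-1}\delta)^{1/n}+\delta\big).$$
\end{theo}

\begin{proof}
Let $\psi_j=\max(\psi,\phi-j)\in\cP$, $u_j=\phi-\psi_j=\min(\phi-\psi,j)$ and
$\sigma_j=\theta_{\psi_j}^n-\theta_\phi^n$. The measures $\sigma_j$ and
$\sigma$ agree on $\{u_j<j\}$ by locality, and both have total mass zero.
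Therefore
$$\int F(u_j)\,d\sigma_j=\int F(u_j)\,d\sigma$$
for every smooth function $F$.

It follows that the pair $\phi,\psi_j$, in either order, satisfies
(\ref{hyp}) with $C\delta$ in place of $\delta$. In case (i) this is Lemma
\ref{pairing} with $\nu=\pm\sigma$, $\vartheta=1-1/p_0$ and $\alpha=1$. In case
(ii) it holds with $\vartheta=0$, because $w_{a,b}$ or $1-w_{a,b}$ vanishes
outside a set of capacity $\kappa(a,b)$.

Put $H_j=\osc u_j$. Since $M(\psi_j)\le M(\phi)+H_j$, Proposition
\ref{iteration} gives $H_j^n\le C(M(\phi)+H_j)^{n-1}\delta$. Thus
$H_j\le C((M(\phi)^{n-1}\delta)^{1/n}+\delta)$, and we let $j\to\infty$.
\end{proof}

H\"older's inequality, applied for each $\tau$, shows that for $0<t<1$
\begin{equation}\label{interp}
\|\sigma\|_{-ts,P}\le\|\sigma\|_{-s,r}^t\|\sigma\|_{0,p}^{1-t},\qquad
\frac1P=\frac tr+\frac{1-t}p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
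If $p=\infty$, replace $p$ by a finite exponent for which $s<2/q$ still holds.
So let $p<\infty$, and put $\delta=\|\sigma\|_{-s,p}$. If $\delta\le1$, then
(\ref{maineq}) follows from Theorem \ref{general}(i).

If $\delta>1$, interpolate with $\|\sigma\|_{0,1}\le2$. By (\ref{interp}),
$\|\sigma\|_{-s/n,P}\le2\delta^{1/n}$, where $1-1/P=1/(nq)>s/(2n)$. Theorem
\ref{general}(i) for the pair $(s/n,P)$ then gives
$$\osc(\phi-\psi)\le C\big(M(\phi)^{1-1/n}\delta^{1/n^2}+\delta^{1/n}\big)
\le CM(\phi)^{1-1/n}\delta^{1/n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{weak}]
By (a), $M(\phi)\le C$. Let $\eps=1/(3\log(1/D))<1/2$ and
$t=n\gamma(1-\eps)<1$. By (\ref{interp}),
$\|\sigma\|_{-ts,P}\le CD^t\le CD^{n\gamma}$. Here $1<P\le2r/(n\gamma)$, and
$$d=1-\frac1P-\frac{ts}2=\frac1q\Big(1-\frac t{n\gamma}\Big)=\frac\eps q .$$
Apply Theorem \ref{general}(i) with $\delta=CD^{n\gamma}\log^{3n}(1/D)$. This
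number is bounded by a constant, so $\delta\le C\delta^{1/n}$.
\end{proof}

\begin{rema}\label{singular}
Suppose, as in \cite{DZ}, that $\theta\ge0$ and that both measures are at most
$A\Cp^{1+a}$ for some $a>0$. Then $M(\phi)\le C(a,A)$ by \cite{EGZ}. For
$0<\alpha<\min(a,1)$ and $t=(1+\alpha)/(1+a)$ we have
$$|\sigma|(E)\le(2A)^t\|\sigma\|_{0,1}^{1-t}\Cp(E)^{1+\alpha}.$$
Theorem \ref{general}(ii) gives stability in total variation with every
exponent below $1/(n+n/a)$. This is the general form of the estimate in
\cite{DZ}.
\end{rema}

\section{Sharpness of the Exponents}\label{sharp}

Let $\Phi,\Psi$ be bounded psh functions on a domain $\Omega\subset\mathbb C^n$
with $\osc(\Phi-\Psi)\le H$, and let $\xi\in C_c^\infty(\Omega)$. One
integration by parts and the Chern--Levine--Nirenberg inequality give
\begin{equation}\label{CLN}
\Big|\int\xi\,\big((dd^c\Psi)^n-(dd^c\Phi)^n\big)\Big|
\le C_{\xi,\Omega}\,H\,(H+\osc\Phi)^{n-1}.
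\end{equation}

Assume $\theta\ge0$. Then $\theta>0$ near some point. Choose coordinates
$z=(z_1,z')$, $|z|<5$, centred there, in which $\theta$ has a strictly psh
potential $\phi_*$ with $0.9\,c|z|^2\le\phi_*\le1.1\,c|z|^2$. Replacing
$\phi_*$ by a regularized maximum of $\phi_*$ and $6c$ produces a smooth
$\theta$-psh function $\phi_0$ such that
$$\theta_{\phi_0}=0\ \text{ on }\{|z|<2\},\qquad
\theta_{\phi_0}>0\ \text{ on }\{3\le|z|<5\}.$$
As before, $H=\osc(\phi-\psi)$ and $\sigma=\theta_\psi^n-\theta_\phi^n$.

\begin{exam}[The exponent $1/n$ and the range of $s$]
Take $\phi=\phi_0$ and $\theta_\psi^n=(1-m)\theta_\phi^n+m\nu$, where
$0\le m\le1$ and $\nu$ is a probability measure with bounded density.

If $\nu=\omega^n$, then $\|\sigma\|_{-s,p}\le Cm$ for all $s,p$. On the other
hand, (\ref{CLN}) with $\Phi=0$ gives $m\le CH^n$. So $1/n$ cannot be increased
in (\ref{maineq}).

Next let $\nu$ be the normalized Lebesgue measure of the tube
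$\{|z_1|<\eps,\ |z'|<1\}$. Balls of radius $t$ have $\nu$-measure at most
$Ct^{2n-2}$, uniformly in $\eps$. By (\ref{gauss}),
$\|P_\tau\nu\|_\infty\le C/\tau$, and so $\|P_\tau\nu\|_p\le C\tau^{-1/q}$.
Thus $\|\sigma\|_{-s,p}\le Cm$ for all $s\ge2/q$.

If $H\le1$, the Chern--Levine--Nirenberg inequality bounds the integral of
$|\log|z_1||$ against $\theta_\psi^n$ on the tube. This forces
$m\le C/\log(1/\eps)$. For fixed $\eps$, Theorem \ref{main} shows that $H$ is a
continuous function of $m$, vanishing at $m=0$. So for small $\eps$ we can
choose $m$ with $H=1$. Letting $\eps\to0$, we obtain solutions with
$$\osc(\phi_0-\psi)=1,\qquad\|\theta_\psi^n-\theta_{\phi_0}^n\|_{-s,p}\to0 .$$
\end{exam}

\begin{exam}[The exponent $\gamma$]
We use a variant of the Pogorelov type functions known from the study of
H\"older exponents; see \cite{GKZ}. Fix $\alpha$ with $2/(nq)<\alpha<2$ and a
large integer $k$, and let
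$$\Phi=Q^{\alpha/2},\qquad Q=|z_1|^2e^{|z'|^2}+(|z|^2-1)_+^k .$$
This is the $\ell^{2/\alpha}$ norm of the pair of nonnegative psh functions
$|z_1|^\alpha e^{\alpha|z'|^2/2}$ and $(|z|^2-1)_+^{k\alpha/2}$, so it is psh.
It is $C^2$ outside the pluripolar set $\{z_1=0,\ |z|\le1\}$.

On $\{|z|<5\}$ we have $Q_{1\bar1}\le C$ and $Q_{j\bar j}\le CQ^{1-2/k}$ for
$j\ge2$. Also $\Phi_{j\bar j}\le Q^{\alpha/2-1}Q_{j\bar j}$ for all $j$.
Hadamard's inequality gives
$$\det(\Phi_{i\bar j})\le CQ^{\frac{n\alpha}2-1-\frac{2(n-1)}k}.$$
For large $k$ this exponent exceeds $-1/p$. Since $Q\ge|z_1|^2$, the
determinant is in $L^p$. On $\{|z|<1\}$ a direct computation gives
$\det(\Phi_{i\bar j})=c|z_1|^{n\alpha-2}e^{n\alpha|z'|^2/2}$.

Let $\xi_0$ be a cut-off function equal to $1$ on $\{|z|\le3\}$ and supported
in $\{|z|<4\}$. For small $c_0>0$ the function $\phi=\phi_0+c_0\xi_0\Phi$ is
$\theta$-psh, and $\theta_\phi^n=f\omega^n$ with $f\in L^p$.

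Take nonzero real test functions $B_1$ on $\{1/4<|z_1|<1/2\}$ and $B_2$ on
$\{|z'|<1/2\}$, and an integer $j>s/2$. Put
$$B(z)=(\partial_1\bar\partial_1)^jB_1(z_1)\cdot B_2(z'),\qquad
\sigma=c_1\eps^{n\alpha-2}B(z_1/\eps,z')\,dz,$$
where $dz$ is Lebesgue measure and $\eps<1/2$. Then $\sigma$ has total mass
zero, and $|\sigma|\le\theta_\phi^n$ if $c_1$ is small, independently of $\eps$.
Solve $\theta_\psi^n=\theta_\phi^n+\sigma$. The density of this measure is at
most $2f$. Integrating by parts in $z_1$ and using (\ref{gauss}),
$$\|P_\tau\sigma\|_r\le C\eps^{n\alpha-2+2/r}\min\{1,(\eps^2/\tau)^j\}.$$
Hence $\|\sigma\|_{-s,r}\le C\eps^{n\alpha+s-2+2/r}$. Taylor expansion of a
test function in $z_1$ gives likewise $\dist_{-s}(\sigma)\le C\eps^{n\alpha+s}$.

Now apply (\ref{CLN}) on $\{|z_1|<\eps,\ |z'|<1/2\}$, in the coordinates
$(z_1/\eps,z')$ and with $\xi=B$. There $\osc\Phi\le C\eps^\alpha$, so
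$$c\,\eps^{n\alpha}\le H(H+\eps^\alpha)^{n-1},$$
and therefore $H\ge c\,\eps^\alpha$. No stability exponent can thus exceed
$\alpha/(n\alpha+s-2+2/r)$. This number tends to $\gamma$ as
$\alpha\downarrow2/(nq)$. For $r=1$ the conclusion also holds for
$\dist_{-s}$, and in particular for $W_1$.
\end{exam}

\begin{exam}[The power of $M(\phi)$]
Let $\omega_0$ be the Fubini--Study form of mass $1$ on $\mathbb P^1$. On
$X=(\mathbb P^1)^n$ take $\theta=c_n\sum\omega_0(z_j)$, so that
$\theta^n=\bigwedge_j\omega_0(z_j)$. Fix a smooth form $\eta\ge0$ of mass $1$
supported in the unit disc, and let $\eta_k$ be its pull-back by
$z\mapsto2^kz$. We can write
$$\tfrac1k\,\omega_0+(1-\tfrac1k)\,\eta_k=\omega_0+dd^cv_k,\qquad\osc v_k\le Ck.$$
Then $\phi=c_n\sum_{j\ge2}v_k(z_j)$ satisfies $M(\phi)\le Ck$ and
$\theta_\phi^n\ge k^{1-n}\theta^n$. Choose a nonzero test function $B$ on the
unit disc with $|B|\le1$ and $\int B\omega_0=0$. Solve
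$\theta_\psi^n=\theta_\phi^n+\sigma$ for $\sigma=k^{1-n}B(z_1)\theta^n$. Clearly
$\|\sigma\|_{-s,p}\le Ck^{1-n}$.

Pull everything back by $F(z)=(z_1,z_2^k,\dots,z_n^k)$ to
$$\Omega=\{|z_1|<1,\ \ 1/2<|z_j|<2\ \text{ for }j\ge2\}.$$
There $F^*\theta_\phi$ has the uniformly bounded potential
$$c\Big(\log(1+|z_1|^2)+\frac1k\sum_{j\ge2}\log(1+|z_j|^{2k})\Big).$$
As $k\to\infty$, the measures $F^*\sigma$ converge weakly to the product of
$B\omega_0$ with the Haar measure of the torus $\{|z_j|=1,\ j\ge2\}$. This
limit is not zero, so (\ref{CLN}) gives $H\ge c>0$ for large $k$. An estimate
$H\le CM(\phi)^b\|\sigma\|_{-s,p}^{1/n}$ therefore requires $b\ge1-1/n$.
\end{exam}

\section{Remarks}

The following questions remain open.
\begin{enumerate}
\item Can the logarithm be removed from Corollary \ref{weak} when $s>2-2/r$?
For example, is $\osc(\phi-\psi)\le CW_1^{2/(n(q+2))}$ for densities bounded
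in $L^p$? The factor $\log^3$ comes from the constant $d^{-3n}$ in Lemma
\ref{pairing}, which we have not optimized.
\item Does Theorem \ref{main} hold for potentials with prescribed
singularities? Lemma \ref{laplace} uses a K\"ahler current with analytic
singularities lying below the potentials, and this need not exist in that
setting.
\item The estimate of \cite{DZZ} is Lipschitz in $f^{1/n}$ and is not
contained in Theorem \ref{main}. Is there a common refinement, giving
Lipschitz stability in a negative Sobolev norm for densities bounded from
below?
\end{enumerate}

\bigskip\noindent
Key words and phrases: complex Monge-Amp\`ere operator, stability, big
cohomology class, Wasserstein distance.\\
2020 Mathematics Subject Classification: Primary 32W20; secondary 32U05, 32Q15.

\end{document}
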